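\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\rr}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\rH}{\mathrm H}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\site}{\mathrm s}
\newcommand{\bond}{\mathrm b}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Monotone parameters along a chain of groups]
{Monotone parameters along a chain \\ of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Kassabov and Pak that
the spectral radius, the asymptotic entropy and the two critical
probabilities take continuum many values on $4$-regular Cayley graphs.
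We exhibit a family of groups, indexed by the real line, along which all
four parameters are strictly monotone.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
How many values can a probabilistic parameter of a Cayley graph take?
Kassabov and Pak \cite[Thm~1.1]{KP24} showed that for four classical
parameters the answer is ``continuum many'', already in degree~$4$.
We reprove their theorem in the following form.

\begin{thm}[Main theorem]\label{t:main}
There is a family of $4$-regular Cayley graphs, indexed by $x\in\rr$,
for which
\begin{itemize}
\item[$\circ$] the spectral radius $\rho$ is strictly increasing in $x$,
\item[$\circ$] the asymptotic entropy $h$ is strictly decreasing in $x$,
\item[$\circ$] the site and bond critical probabilities $p_c^\site$ and
$p_c^\bond$ are strictly increasing in $x$.
\end{itemize}
In particular, each of these parameters takes continuum many values on
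this family.
\end{thm}

The proof in \cite{KP24} builds a family out of decorated Grigorchuk
groups, with the help of Margulis's normal subgroup theorem. It then
separates the values by a semicontinuity argument in the space of marked
groups. Finally, it relies on three general theorems on quotients, which
we recall below.

Our groups have a one-line presentation, and we take no limits of groups.
With the same three theorems, the whole proof takes half a page
(Remark~\ref{r:short}). In fact we do not need them, since for our groups
the strict inequalities have short direct proofs.

\subsection{Spectral radius}\label{ss:radius}
Let $S$ be a finite symmetric generating set of a group $G$, and let $\mu$
be the uniform measure on $S$. We write $e$ for the identity, and omit $S$
from the notation for parameters. Quotients of $G$ are generated by the
image of~$S$. The \emph{spectral radius} is
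\[
\rho(G) := \limsup_{n\to\infty}\, \mu^{*n}(e)^{1/n}.
\]
Kesten \cite{Kes59} proved that $\rho(G)<\rho(G/N)$ for every nonamenable
$N\lhd G$.

\subsection{Critical probabilities}\label{ss:pc}
In \emph{site} (resp.\ \emph{bond}) \emph{percolation}, each vertex
(resp.\ edge) of $\Cay(G,S)$ is open with probability $p$, independently.
Let $\theta(G,p)$ be the probability that the open cluster of $e$ is
infinite. The \emph{critical probability} is
\[
p_c(G) := \sup\{p : \theta(G,p)=0\}.
\]
Statements without a superscript apply to both models. Martineau and
Severo \cite{MS19} proved that $p_c(G)<p_c(G/N)$ for every nontrivial
$N\lhd G$, provided $p_c(G)<1$. They treat bond percolation and indicate
the changes needed for site percolation.

\subsection{Entropy}\label{ss:entropy}
Let $\rH$ denote Shannon entropy. The \emph{asymptotic entropy} is
\[
h(G) := \lim_{n\to\infty}\, \rH(\mu^{*n})/n .
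\]
It follows from a theorem of Kaimanovich \cite{Kai02} that $h(G)>h(G/N)$
for every nonamenable $N\lhd G$.

\subsection{Proof outline}
For $I\subseteq\nn=\{1,2,\dots\}$, define
\begin{gather*}
A_I := \big\langle\, a,t \ \big|\ a^2=1,\ \ (a\,t^n a\,t^{-n})^2=1
\ \text{ for all } n\in I \,\big\rangle,\\
G_I := A_I * \langle\, b \mid b^2=1 \,\rangle,
\qquad S:=\{a,\,b,\,t,\,t^{-1}\}.
\end{gather*}
Sending $a,b,t$ to the standard generators of $\zz_2\oplus\zz_2\oplus\zz$
respects the relations. Hence $\Cay(G_I,S)$ is a simple $4$-regular graph,
and the elements $a$ and $t^k$, $k\in\zz$, are all distinct.

\begin{lemma}[main lemma]\label{l:main}
If $I\subsetneq J$, then
\[
\rho(G_I)<\rho(G_J),\qquad h(G_I)>h(G_J),\qquad p_c(G_I)<p_c(G_J).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
List the rational numbers as $q_1,q_2,\dots$, and let
$I(x):=\{n : q_n<x\}$. If $x<y$, then $I(x)\subsetneq I(y)$. By
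Lemma~\ref{l:main}, the graphs $\Cay(G_{I(x)},S)$ are as required.
\end{proof}

\subsection{Paper structure}
Section~\ref{s:constr} contains all the group theory. We prove
Lemma~\ref{l:main} for $\rho$ and $h$ in Section~\ref{s:walks}, and for
$p_c$ in Section~\ref{s:perc}. We use only textbook facts: normal forms in
free products, the description of $\rho$ as an operator norm and its value
on a tree, the chain rule for entropy, and the survival criterion for
Galton--Watson trees. The sources of the ideas are given in
Section~\ref{s:final}.

\section{Main construction}\label{s:constr}

From now on, fix $I\subsetneq J$. Let $\pi:G_I\to G_J$ be the natural
surjection. It maps $A_I$ onto $A_J$.

\begin{lemma}\label{l:group}
There is an element $r\in A_I$ with $\pi(r)=e$ and $r^2\ne e$. The
involutions $b_i:=r^ib\,r^{-i}$, $i=0,1,2$, generate their free product
$L\simeq\zz_2*\zz_2*\zz_2$.
\end{lemma}

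\begin{proof}
Take $n\in J\smallsetminus I$ and $r:=(a\,t^na\,t^{-n})^2$, so that
$\pi(r)=e$. Let $t$ act on $\zz$ by $z\mapsto z+1$, and let $a$ act as the
transposition $(0,n)$. Then $t^ka\,t^{-k}$ is the transposition $(k,k+n)$,
which is disjoint from $(0,n)$ for all positive $k\ne n$. Thus the
relations of $A_I$ hold. In this action $r$ is the square of the $3$-cycle
$(0,n)(n,2n)$, so $r^2\neq e$.

A nonempty product of the $b_i$ with distinct consecutive indices equals
\[
r^{i_1}\,b\,r^{i_2-i_1}\,b\,\cdots\,b\,r^{i_k-i_{k-1}}\,b\,r^{-i_k}.
\]
The inner powers of $r$ are nontrivial, so this product is nontrivial by
the normal form theorem for $A_I*\langle b\rangle$.
\end{proof}

\begin{rem}\label{r:short}
A reader who accepts the three theorems in
\S\S\ref{ss:radius}--\ref{ss:entropy} can stop here. Since $\pi(b_i)=b$,
the kernel of $\pi$ contains a subgroup of index two in~$L$, so it is
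nonamenable. Also $p_c(G_I)<1$, since $b$ and $t^{\pm1}$ span a
$3$-regular tree. This gives Lemma~\ref{l:main}. The next two sections
prove the lemma without these theorems.
\end{rem}

\section{Random walks}\label{s:walks}

\subsection{Splitting the walk}
For a finitely supported measure $\eta$ on a group, let $\|\eta\|$ be the
norm of the operator $f\mapsto f*\eta$ on $\ell^2$ of that group. Recall
that $\rho=\|\mu\|$, and that $\rho=2\sqrt2/3$ for the $3$-regular tree,
see \cite{Kes59,Woe00}. If $\eta$ is a measure on $G_I$, we write $\eta'$
for its image under $\pi$.

\begin{lemma}\label{l:split}
There are $m\ge1$, $\ve\in(0,1)$, and finitely supported symmetric
probability measures $\nu,\eta$ on $G_I$, such that
\[
\mu^{*m}=\ve\nu+(1-\ve)\eta,\qquad \nu'=\delta_e,\qquad \|\nu\|=\tfrac89 .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be uniform on $\{b_0,b_1,b_2\}$, and let
$\nu:=\sigma*\sigma$. Then $\sigma'=\delta_b$, so $\nu'=\delta_e$. The
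Cayley graph of $L$ is the $3$-regular tree, and $\ell^2(G_I)$ is an
orthogonal sum of copies of $\ell^2(L)$, one for each coset $gL$. Hence
$\|\nu\|=\|\sigma\|^2=8/9$.

Each $b_ib_j$ is represented by a word of even length in $S$. Appending
copies of $bb$, we give these words a common length $m\geq 2$. Then
$\mu^{*m}\ge\ve\nu$ for $\ve:=4^{-m}$, and this defines $\eta$.
\end{proof}

\subsection{Spectral radius}
First, $\|\eta\|\le\|\eta'\|$. Indeed, for $f\in\ell^2(G_I)$, let
$\widehat f(z)$ be the $\ell^2$-norm of $f$ on the fiber $\pi^{-1}(z)$.
Then $\|\widehat f\|_2=\|f\|_2$, and $\widehat{f*\eta}\le\widehat f*\eta'$
pointwise by the triangle inequality. Therefore,
\[
\rho(G_I)^m=\|\mu^{*m}\|\le\tfrac89\,\ve+(1-\ve)\|\eta'\|.
\]
Second, the norm of a self-adjoint operator $P$ with nonnegative entries
is the supremum of $\langle Pf,f\rangle$ over unit vectors $f$. Adding
$\ve$ times the identity thus increases the norm by exactly $\ve$, and
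\[
\rho(G_J)^m=\|\ve\delta_e+(1-\ve)\eta'\|=\ve+(1-\ve)\|\eta'\|.
\]
We conclude that $\rho(G_I)<\rho(G_J)$. \qed

\subsection{Entropy}
Let $Z$ be a product of $n$ independent steps with law $\mu^{*m}$. Sample
each step as follows: with probability $\ve$ call it \emph{special} and
draw it from $\nu$, and otherwise draw it from $\eta$. Let $\xi$ record
which steps are special, together with the values of all other steps. Let
$K$ be the number of special steps, so that $\ee K=\ve n$.

Given $\xi$, the law of $Z$ is a convolution of $K$ copies of $\nu$ and of
some point masses. Its $\ell^2$-norm is at most $(8/9)^K$, and hence so is
each of its atoms. Thus $\rH(Z\mid\xi)\ge\ve n\log\frac98$. Special steps
lie in the kernel of $\pi$, so $\pi(Z)$ is a function of $\xi$. Therefore,
\[
\rH(Z)-\rH(\pi(Z))\,=\,\rH(Z\mid\pi(Z))\,\ge\,\rH(Z\mid\xi)
\,\ge\,\ve n\log\tfrac98 .
\]
Dividing by $mn$ and letting $n\to\infty$, we obtain
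$h(G_I)-h(G_J)\ge\frac{\ve}{m}\log\frac98>0$. \qed

\section{Percolation}\label{s:perc}

We treat the two models together. In site percolation we condition on $e$
being open, which does not affect $p_c$. In both models, a given
self-avoiding path of length $n$ from $e$ is then open with probability
$p^n$.

Let $Y_I:=\Cay(A_I,\{a,t,t^{-1}\})$, a simple $3$-regular graph. Let $C$
be the cluster of $e$ for percolation on $Y_I$, and set
\[
\chi_I(p):=\ee|C|,\qquad M_I(p):=p\,\big(\chi_I(p)-1\big).
\]

\subsection{Branching}
The first lemma holds for every subset $I$ of $\nn$.

\begin{lemma}\label{l:branch}
The function $M_I$ is finite and continuous on $[0,\frac12)$, and exceeds
$1$ for $p$ near $\frac12$. For $0<p<\frac12$, we have $\theta(G_I,p)>0$
if and only if $M_I(p)>1$.
\end{lemma}

\begin{proof}
Let $C_n$ be the set of vertices of $C$ whose shortest open path from $e$
has length $n$. For $n\ge1$, the expectation $\ee|C_n|$ is a polynomial in
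$p$, and is at most $3\cdot2^{n-1}p^n$. Hence $\chi_I=\sum_{n}\ee|C_n|$
converges uniformly on compact subsets of $[0,\frac12)$. Counting only the
vertices $a$ and $t^k$, we get $M_I(p)\ge p^2+2p^2/(1-p)$. This bound
tends to $\frac54$ as $p\to\frac12$.

By the normal form theorem, $\Cay(G_I,S)$ is a tree of copies of $Y_I$
joined by $b$-edges, with one $b$-edge at every vertex. Explore the
cluster of $e$ outwards along this tree. On entering a new copy of $Y_I$,
the cluster fills an independent copy of $C$, which is a.s.\ finite. Each
of its $|C|-1$ vertices other than the entry point leads to a further
copy of $Y_I$, which is entered with probability $p$, independently.

So the copies that are reached form a Galton--Watson tree with mean
offspring $M_I(p)$, except that the root has $|C|$ potential children. The
cluster is infinite exactly when this tree is infinite. Since having no
children has positive probability, the tree is infinite with positive
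probability if and only if $M_I(p)>1$, see e.g.\ \cite[\S5.1]{LP16}.
\end{proof}

\subsection{Lifting}
The map $\pi:Y_I\to Y_J$ is a covering: it maps the three edges at $u$
bijectively onto the three edges at $\pi(u)$.

\begin{lemma}\label{l:lift}
We have $\chi_I(p)>\chi_J(p)$ for all $0<p<\frac12$.
\end{lemma}

\begin{proof}
Run percolation on $Y_I$. Starting from $T=\{e\}$, we grow a set
$T\subseteq C$ on which $\pi$ is injective. At each step choose, by a
fixed rule, an edge of $Y_J$ from $\pi(T)$ to its complement that is
untested (bond model), or whose outer endpoint is untested (site model).
This edge has a unique lift $\{u,v\}$ with $u\in T$. Test it by looking at
the state of $\{u,v\}$, or of $v$, respectively. If that state is open,
add $v$ to $T$. Stop when there is nothing left to test.

No edge or vertex of $Y_J$ is tested twice, so no state in $Y_I$ is
looked at twice. Thus each test succeeds with probability $p$,
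independently of the past, and $\pi(T)$ grows exactly as in the usual
exploration of the cluster of $e$ in $Y_J$. The process therefore stops
a.s., and the final set satisfies $\ee|T|=\chi_J(p)<\infty$.

The element $r$ from Lemma~\ref{l:group} is never in $T$, since $r\neq e$
and $\pi(r)=\pi(e)$. But $r\in C$ with positive probability. Hence
$\ee|C|>\ee|T|$.
\end{proof}

\subsection{Critical probabilities}
Let $p_0:=p_c(G_J)$. By Lemma~\ref{l:branch}, we have $0<p_0<\frac12$ and
$M_J>1$ on $(p_0,\frac12)$, so $M_J(p_0)\ge1$. By Lemma~\ref{l:lift}, we
have $M_I(p_0)>1$. By continuity, $M_I(p)>1$ for some $0<p<p_0$, and so
$p_c(G_I)\le p<p_c(G_J)$. This completes the proof of Lemma~\ref{l:main}.
\qed

\section{Final remarks}\label{s:final}

\subsection{Historical notes}
For bond percolation, continuum many values were first obtained in
unpublished work of Kozma, who used free products; see the accounts in
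\cite{Mar17,MS19}. Martineau \cite{Mar17} adapted Kozma's strategy to
connective constants. Martineau and Severo \cite{MS19} noted that his
technique gives a Cantor set of critical probabilities among solvable
groups. For the entropy, see also Tamuz and Zheng \cite{TZ19}. An
alternative proof of the Kassabov--Pak theorem, due to Erschler and
reported in the final remarks of \cite{KP24}, combines the small
cancellation groups of \cite{Ers04} with the three general theorems.
Bodart and Osin \cite{BO24} found finitely presented groups with
transcendental spectral radius.

\subsection{Sources of the ideas}
The plan of comparing quotients with nonamenable kernels is that of
\cite{KP24}. The groups $A_I$ are well known. They are obtained by
dropping relations from the presentation of the lamplighter group, cf.\
\cite{Bau61}, and are graph-wreath products in the sense of \cite{KM16}.
Separating relations by permutations goes back to B.~H.~Neumann
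\cite{Neu37}. Dedekind cuts are the classical example of a chain of
continuum many subsets of a countable set.

The splitting argument for $\rho$ is essentially Kesten's \cite{Kes59}.
Conditioning on the types of steps, and bounding entropy by an
$\ell^2$-norm, are standard devices. The criterion in
Lemma~\ref{l:branch} is, for bond percolation, a case of Koz\'akov\'a's
formula for free products \cite{Koz08}. The exploration in
Lemma~\ref{l:lift} is that of Benjamini and Schramm \cite[Thm~1]{BS96}.

The simplification comes from two observations. Along a chain, strict
monotonicity alone separates all values, so no continuity in the group is
needed. And a free factor $\zz_2$ turns a single extra relation into a
strict inequality for all four parameters.

\subsection{Set theoretic aspects}
Kassabov and Pak note that their sets of values contain Cantor sets. This
also follows from Theorem~\ref{t:main}. A strictly monotone function on
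$\rr$ is continuous outside a countable set. The complement of a countable
set contains a Cantor set, and the function maps it homeomorphically onto
its image. The second theorem of \cite{KP24}, on isolated points of the
set of spectral radii, is a separate result which we do not address.

\subsection{Other monotone parameters}
By Remark~\ref{r:short}, the chain $G_{I(x)}$ gives continuum many values
for every parameter that is strictly monotone under quotients with
nonamenable kernel. Thus the main lemma of \cite{KP24} remains true
without its semicontinuity hypothesis.

\end{document}
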